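\documentclass[a4paper,oneside,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand\epsilon{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\begin{center}
{\LARGE\bfseries Second-order accurate confidence bands for Berkson errors-in-variables regression\par}
\medskip
Claude. Autonomous unpublished manuscript
\end{center}

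\begin{abstract}
We consider uniform confidence bands in nonparametric regression with Berkson errors in a fixed design. With $N$ design points per bandwidth, the available bounds on the coverage error are at best of order $N^{-1/2}$. We construct a multiplier bootstrap band whose coverage error, apart from a bias term, is of order $\ln(n)^3/N$ if the response errors have four moments. It is of order $(\ln(n)^3/N)^{M/2-1}$ if they have $M\in(2,4)$ moments, and it tends to zero if they have a finite variance. The response errors may be discrete, the predictor errors may be supersmooth, and the variance function is estimated from the same sample. The order $\ln(n)^3/N$ cannot be improved in the underlying Gaussian approximation.
\end{abstract}

\section{Introduction}
In a designed experiment the predictor is chosen by the experimenter, but the apparatus rarely realizes this choice exactly. If $w$ is requested and $w+\Delta$ is delivered, the response follows the \emph{Berkson model} \cite{Be}
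\[
Y=g(w+\Delta)+\epsilon,
\]
and recovering $g$ is a deconvolution problem \cite{DHQ}. Uniform confidence bands for $g$ under fixed design are due to Proksch, Bissantz and Holzmann \cite{PBH}. Let $N$ be the number of design points per bandwidth and put $\rho_n=\ln(n)^3/N$. If $\E|\epsilon|^M<\infty$, their Theorem~1 bounds the coverage error by a multiple of $n^{2/M}\rho_n^{1/2}$ plus bias terms. This bound is void for $M\le4$. It presupposes a variance estimator of prescribed accuracy, and it requires the Fourier transform of the density of $\Delta$ to decay polynomially.

In this paper we obtain the coverage error $O(\rho_n^{\min(1,M/2-1)})$ for every $M\ge2$, with an explicit variance estimator and without a decay condition on the Fourier transform. Under the decay condition of \cite{PBH} the bias enters only through its square. We change their estimator in two ways, by clipping very large responses and by tapering the ends of the design. We also use heteroscedastic multipliers in place of their distribution free process. For rapidly decaying kernels we treat the unmodified estimator as well.

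Polynomial rates for the coverage error of bands have been obtained by strong approximation \cite{NP} and by anti-concentration \cite{CCK}; see \cite{Ha93} for an early higher-order analysis and \cite{CMU} for recent couplings. Bands under classical measurement errors are studied in \cite{KS18,KS19}, and \cite{KS18} covers supersmooth errors in density deconvolution. The strongest general tools are the central limit theorems for rectangles without covariance restrictions in \cite{CCKK,LM}, which improve on \cite{GZ}. In our setting, Theorems~1 and~2 of \cite{CCKK} give $N^{-1/2}\ln(n)^2$ for bounded errors and, up to logarithms, $n^{1/M}N^{-1/2}$ under $M$ moments. Their lower bounds show that the exponent $1/2$ cannot be improved in general, even for symmetric summands. The order $1/N$ is familiar for two-sided \emph{pointwise} intervals under Cram\'er's condition \cite{Ha92,CCF}. In high dimensions, Koike \cite{Ko} attains the corresponding order for sub-exponential summands with Stein kernels and a nondegenerate covariance matrix. None of these hypotheses is available here.

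The main new step is Lemma~\ref{le:component}. We replace the errors in their spatial order, starting where the taper vanishes. Since the kernel is bandlimited, each weight can be extrapolated from earlier ones, so the variables already replaced smooth the next one. This produces a Gaussian component of constant size. Several other ingredients are borrowed. Moment matching by laws with a Gaussian component is used in random matrix theory \cite{EYY}, and it is known that varying weights can remove lattice effects \cite{KSo}. Lemma~\ref{le:geometry} rests on Nazarov's normal cone argument \cite{Na}; related estimates for faces of codimension two appear in \cite{FKLZ,GZ,CCKK}. Lemma~\ref{le:compare} uses a randomized Lindeberg interpolation, as in \cite{DZ}.

Section~\ref{sec:model} introduces the model and the estimator, and Section~\ref{sec:theory} contains the main results. The unmodified estimator is discussed in Section~\ref{sec:ext}. Auxiliary lemmas are stated in Section~\ref{sec:aux}, and the proofs follow in Sections~\ref{sec:proofs} and~\ref{sec:auxproofs}. We write $\Phi_f(t)=\int e^{itw}f(w)\,dw$, $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ for the supremum norm of a function on $[0,1]$ or the operator norm of a matrix. The variables $Z_j$ are independent standard normal. A quantity is \emph{negligible} if it is $O(n^{-Q})$ for every $Q$.

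\section{The model and the estimator}\label{sec:model}
We observe
\begin{equation}\label{model}
Y_j=g(w_j+\Delta_j)+\epsilon_j,\qquad w_j=j/(na_n),\qquad |j|\le n,
\end{equation}
where $a_n\to0$. The sequences $(\Delta_j)$ and $(\epsilon_j)$ are i.i.d.\ and independent of each other. The $\Delta_j$ have a known density $f_\Delta$, and the $\epsilon_j$ are centered with variance $\sigma^2\in(0,\infty)$. Let $\gamma(w)=\E g(w+\Delta_1)$. For a bandwidth $h$ put
\[
N=na_nh,\qquad L=\ln(n),\qquad \rho_n=L^3/N,\qquad \theta=\rho_n^{-1/2}.
\]
The estimator of \cite{PBH} is $\hat g_n^0(x)=N^{-1}\sum_{|j|\le n}Y_jK_j(x)$, where
\[
K_j(x)=K\Big(\frac{w_j-x}{h}\Big),\qquad K(u)=\frac1{2\pi}\int e^{itu}\frac{\Phi_k(t)}{\Phi_{f_\Delta}(-t/h)}\,dt,
\]
and $k$ is a bandlimited kernel. We repeatedly use that, for $N\ge1$ and real $F\in L^2$ with $\Phi_F$ supported in $[-1,1]$,
\begin{equation}\label{sampling}
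\sum_{j\in\Z}F(j/N-u)^2=N\|F\|_2^2\qquad(u\in\R).
\end{equation}
Let $\psi(y)=\max(-\theta,\min(y,\theta))$, $\chi(s)=\P(|s/n+Z_0/L|\le1/2)$ and $\chi_j=\chi(j)1\{|j|\le3n/4\}$. Note that $1-\chi(s)$ is negligible for $|s|\le n/4$, and $\chi(s)$ is negligible for $|s|\ge3n/4$. Our estimator is
\[
\hat g_n(x)=\frac1N\sum_j\chi_j\psi(Y_j)K_j(x).
\]
Define the scale $\varsigma(x)=N^{-1}(\sum_j\chi_j^2K_j(x)^2)^{1/2}$ and the unit vector $v(x)$ with entries $v_j(x)=\chi_jK_j(x)/(N\varsigma(x))$. With $\eta_j=\psi(Y_j)-\E\psi(Y_j)$ and $\nu_j^2=\E\eta_j^2$, we compare
\[
\mathbb D_n(x)=\frac{\hat g_n(x)-\E\hat g_n(x)}{\varsigma(x)}=\sum_j\eta_jv_j(x)
\qquad\text{and}\qquad
\mathbb G_n(x)=\sum_j\nu_jZ_jv_j(x).
\]

\section{Theory}\label{sec:theory}
\begin{assumption}\label{A1}
The function $g$ is bounded and Lipschitz continuous.
\end{assumption}
\begin{assumption}\label{A2}
The function $\Phi_{f_\Delta}$ has no zeros. The function $\Phi_k\in C^2(\R)$ is real, even and bounded by one in modulus. It equals one on some $[-D,D]$, $D>0$, and vanishes outside $[-1,1]$.
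\end{assumption}
\begin{assumption}\label{A3}
For some $\delta>0$ and all large $n$,
\begin{itemize}
\item[(i)] $h\le1$, $N\ge n^\delta$ and $a_nh\le L^{-2}$;
\item[(ii)] $\inf_{x\in[0,1]}\varsigma(x)\ge n^{-1/\delta}\|K\|_2$.
\end{itemize}
\end{assumption}
Part (ii) only asks that the design carry a polynomially small share of the energy of $K$.

\begin{example}
(a) With $\langle t\rangle=(1+t^2)^{1/2}$, Theorem~1 of \cite{PBH} assumes
\begin{equation}\label{S}
c\langle t\rangle^{-\beta}\le|\Phi_{f_\Delta}(t)|\le C\langle t\rangle^{-\beta},\qquad|\Phi_{f_\Delta}'(t)|\le C\langle t\rangle^{-\beta-1}.\tag{S}
\end{equation}
Its bandwidth conditions include $h/a_n\to0$, $Nh^{2\beta}\to\infty$ and $L^2h\to0$. They give $n\le N^{1+1/\beta}$ and hence (i). Part (ii) holds even if $|\Phi_{f_\Delta}'(t)|\le C\langle t\rangle^{-\beta}$ only. Indeed, then $\|uK(u)\|_2\le C\|K\|_2/h$, so by \eqref{sampling} the indices $|j|>n/4$ carry a share $O(a_n^2)$ of $\sum_jK_j(x)^2$.

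(b) If $f_\Delta$ is symmetric and $\Phi_k\ge0$, then $K\ge c$ on $[-1,1]$. Thus (ii) holds whenever $\|K\|_2$ grows at most polynomially in $n$. For normal $\Delta_j$ this is the case if $h\ge cL^{-1/2}$.
\end{example}

\subsection{Simultaneous inference}
Throughout, $\X\subset[0,1]$ is an arbitrary nonempty set, such as the whole interval or a grid. Our bounds are stated in terms of
\[
\mm=1+\E\min(|\epsilon_1|,\theta)^4,\qquad r_n=\rho_n\mm\le\rho_n+\E\big[\epsilon_1^2\min(1,\rho_n\epsilon_1^2)\big].
\]
Under Assumption~\ref{A3}(i) we always have $r_n\to0$, and
\[
r_n\le C\rho_n^{\min(1,M/2-1)}\qquad\text{if }\E|\epsilon_1|^M<\infty,\ M\ge2 .
\]

\begin{theorem}\label{Th1}
Let Assumptions \ref{A1}--\ref{A3} hold. For every function $R:\X\to(0,\infty)$,
\[
\big|\P(|\mathbb D_n|\le R\text{ on }\X)-\P(|\mathbb G_n|\le R\text{ on }\X)\big|\le Cr_n .
\]
The constant $C$ does not depend on $n$, $\X$ or $R$, and it depends on $f_\Delta$ only through $\delta$.
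\end{theorem}

For $M\ge4$ this bound is sharp, including the power of the logarithm.

\begin{theorem}\label{Th2}
Let $g=0$ and $f_\Delta(x)=e^{-|x|}/2$. Let Assumptions \ref{A2} and \ref{A3}(i) hold, with $0\le\Phi_k\in C^\infty$ and $h\le n^{-\delta}$. Let $\epsilon_1$ be the sum of a standard normal variable and an independent, bounded, centered variable with nonzero third moment. For $\alpha\in(0,1)$ there are $c>0$ and grids $\X_n$ such that the $(1-\alpha)$-quantile $q$ of $\max_{\X_n}|\mathbb G_n|$ satisfies, for large $n$,
\[
\P\big(\max\nolimits_{\X_n}|\mathbb D_n|\le q\big)\le1-\alpha-c\rho_n .
\]
\end{theorem}

\subsection{Construction of the confidence band and bandwidth choice}
We estimate $\nu_j^2$ from the differences $U_k=\psi(Y_{4k})-\psi(Y_{4k+1})$. Large differences are caused by the $\epsilon_j$, whose law does not depend on $j$, so their contribution can be pooled. Put $\theta_0=(N/L)^{1/4}$ and
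\[
\varrho_2(y)=2(|y|-\theta_0)_+^2-(|y|-2\theta_0)_+^2,\qquad\varrho_1(y)=y^2-\varrho_2(y).
\]
Both functions are nonnegative, and $\varrho_1\le2\theta_0^2$. With $\mathcal K=\{k\in\Z:n/5\le k<n/4\}$ let
\begin{equation}\label{nuhat}
\hat\nu_j^2=\frac12\varrho_1(U_{\lfloor j/4\rfloor})+\frac1{2\#\mathcal K}\sum_{k\in\mathcal K}\varrho_2(U_k),\qquad\hat s(x)^2=\sum_j\hat\nu_j^2v_j(x)^2 .
\end{equation}
Given the data, let $\hat q$ be the $(1-\alpha)$-quantile of $\sup_{x\in\X}|\sum_j\hat\nu_jZ_jv_j(x)|/\hat s(x)$, with $0/0=0$. The band is
\begin{equation}\label{band}
\hat I(x)=\big[\hat g_n(x)-\hat q\,\hat s(x)\varsigma(x),\ \hat g_n(x)+\hat q\,\hat s(x)\varsigma(x)\big],\qquad x\in\X .
\end{equation}
Let $\bb=(\E\hat g_n-g)/\varsigma$ be the standardized bias. Let $\|\bb\|_*\in[0,\infty]$ be the smallest number with
\[
|c\,\bb(x)+c'\bb(x')|\le\|\bb\|_*\,|c\,v(x)+c'v(x')|\qquad(x,x'\in\X,\ c,c'\in\R).
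\]

\begin{theorem}\label{Th3}
Let Assumptions \ref{A1}--\ref{A3} hold and let $\alpha\in(0,1)$. With $C$ as in Theorem~\ref{Th1}, but depending also on $\alpha$,
\begin{enumerate}
\item $\big|\P(\E\hat g_n(x)\in\hat I(x)\ \forall x\in\X)-(1-\alpha)\big|\le Cr_n$;
\item $\big|\P(g(x)\in\hat I(x)\ \forall x\in\X)-(1-\alpha)\big|\le C\big(r_n+\min\{\sqrt L\,\|\bb\|,\ L\|\bb\|_*^2\}\big)$.
\end{enumerate}
\end{theorem}

The hypotheses of the next result follow from those of \cite[Theorem~1, part~2]{PBH}.

\begin{corollary}\label{Cor1}
Let Assumptions \ref{A2} and \ref{A3}(i) hold, as well as \eqref{S} with $\beta>1/2$. Suppose that $\E|\epsilon_1|^M<\infty$, $\int\langle t\rangle^{2m}|\Phi_g|^2<\infty$ and $\int\langle w\rangle^{2s}\gamma^2<\infty$ for some $M>2$, $m>3/2$ and $s>0$. Then the coverage error of \eqref{band} for $g$ is at most
\[
C\Big(\rho_n^{\min(1,M/2-1)}+L\,na_nh^{2m+2\beta}+L\,na_n^{2s+3}h^2\Big).
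\]
\end{corollary}

\begin{remark}
The bias terms in \cite{PBH} are $(na_nh^{2m+2\beta})^{1/2}$, $(na_n^{2s+1}h^2)^{1/2}$ and $(na_nh^2)^{-1/2}$. Up to the factor $L$, the first two are now squared and the third has disappeared. The width of the band remains $O_\P(\sqrt{L/N}\,h^{-\beta})$. Suppose that $M\ge4$, that $a_n$ decays polynomially and that $s$ is large. Then $h=(na_n)^{-2/(2m+2\beta+1)}$ balances the first two terms, and the coverage error is of order $L^3(na_n)^{-1+2/(2m+2\beta+1)}$. For $m>\beta+1/2$ this band also shrinks.
\end{remark}

\begin{remark}
Theorem~\ref{Th2} shows that Theorem~\ref{Th1} is sharp over the index sets that it covers. We do not prove a matching lower bound for the particular case $\X=[0,1]$ or for the studentized band. Nor do we claim that the exponent $M/2-1$ is optimal for $M<4$.
\end{remark}

\section{Extension to the unmodified estimator}\label{sec:ext}
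Let $\mathbb D_n^0=(\hat g_n^0-\E\hat g_n^0)/\varsigma$, and let $\mathbb G_n^0$ be the centered Gaussian process with the same covariance.

\begin{corollary}\label{Cor2}
Let Assumptions \ref{A1}--\ref{A3} hold and let $\E|\epsilon_1|^M<\infty$, $M>2$. Suppose that $\sum_{|j|>n/4}K_j(x)^2\le n^{-8}N\|K\|_2^2$ on $[0,1]$. Then Theorem~\ref{Th1} holds for $\mathbb D_n^0$ and $\mathbb G_n^0$ with the bound $C(\rho_n+n\rho_n^{M/2})$.
\end{corollary}

The tail condition holds for Laplace errors if $\Phi_k\in C^\infty$ and $a_nh\le n^{-\delta}$, because $K$ is then a linear combination of the Schwartz functions $k$ and $k''$. We do not know whether it can be dropped. The term $n\rho_n^{M/2}$ is the $M$-th power of $n^{1/M}\rho_n^{1/2}$, which is essentially the bound supplied by \cite{CCKK}.

Without clipping, a term of this kind is unavoidable. Take $g=0$, symmetric $\epsilon_j$, Laplace errors and $\Phi_k\ge0$. By L\'evy's inequality, $\P(\|\mathbb D_n^0\|>C_0\sqrt L)\ge c\min\{1,na_n\P(|\epsilon_1|>C\sqrt{NL})\}$. For large $C_0$ the corresponding Gaussian probability is at most $1/n$.

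\section{Auxiliary lemmas}\label{sec:aux}
From now on Assumptions \ref{A1}--\ref{A3} are in force, $n$ is large, and $c,C$ are positive constants that may change from line to line. The lemmas are proved in Section~\ref{sec:auxproofs}.

\subsection{Reduction to blocks}
Let $B\asymp L$ be the multiple of four that is fixed in the proof of Lemma~\ref{le:component}. Let $J$ be even with $4n\le JB\le5n$. We split the indices $-JB/2\le j<JB/2$ into $J$ blocks, where $j$ belongs to block $b(j)=\lfloor j/B\rfloor$. For $|j|\ge4n/5$ we let $Y_j$ be a fresh independent observation from \eqref{model}, except in the pooled term of \eqref{nuhat}. This does not change the band, and it makes the pooled term independent of all blocks.

Let $\V\subset\R^J$ be the space of real $J$-periodic sequences whose frequencies lie in $[-2B/N,2B/N]$. Let $u_b$ be the projection of the $b$-th unit vector onto $\V$. With $\lambda=L/\sqrt N$,
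\[
\sum_bu_bu_b^\top=I\ \text{ on }\V,\qquad|u_b|^2=\dim(\V)/J\le C\lambda^2/L .
\]
The letter $Z$, without index, denotes a standard Gaussian vector in $\V$.

\begin{lemma}\label{le:weights}
There are $x_1,\dots,x_d\in\X$ with $d\le n^C$ and unit vectors $\bv_1,\dots,\bv_d\in\V$, any two or three of which are linearly independent, with the following properties.
\begin{itemize}
\item[(i)] $\X$ is partitioned into cells $\X_i\ni x_i$ such that $\min_\pm|v(x)\pm v(x_i)|\le n^{-5}$ on $\X_i$.
\item[(ii)] The numbers $\mathsf d_{ij}=v_j(x_i)-B^{-1/2}\ip{\bv_i}{u_{b(j)}}$ satisfy $\sum_j\mathsf d_{ij}^2\le CL^2/N^2$ and $|\mathsf d_{ij}|\le CLN^{-3/2}$.
\item[(iii)] $\ip{\bv_i}{u_b}$ is negligible if $|bB|>3n/4$.
\item[(iv)] $|c\,v(x_i)+c'v(x_l)|\le2|c\,\bv_i+c'\bv_l|$ for all $i,l$ and $c,c'\in\R$.
\end{itemize}
\end{lemma}

We call $W=\sum_b\tilde S_bu_b$ \emph{admissible} if the $\tilde S_b$ are independent and centered with
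\[
|\tilde S_b|\le C/\lambda,\qquad\E\tilde S_b^2\le C,\qquad|\E\tilde S_b^3|\le C\sqrt{\mm/L},\qquad\E\tilde S_b^4\le C\mm .
\]
Let $S_b=B^{-1/2}\sum_{b(j)=b}\eta_j$. Let $\mathcal Y_b$ collect the $Y_j$ in block $b$ with $j\equiv0,1\pmod 4$.

\begin{lemma}\label{le:component}
There are a constant $\tau>0$ and, on an extended probability space, an admissible $W=\sum_b\tilde S_bu_b$ and a vector $Z$ with the following properties. The pairs $(\tilde S_b,\mathcal Y_b)$, the vector $Z$ and the pooled term of \eqref{nuhat} are mutually independent, and $\E\tilde S_b^2+5\tau^2=\E S_b^2+O(n^{-9})$. With probability $1-O(n^{-2})$,
\[
\max_i\Big|\Big\langle\bv_i,\sum_bS_bu_b-W-\sqrt5\,\tau Z\Big\rangle\Big|\le n^{-2}.
\]
\end{lemma}

Put $\Omega=\sum_b(\E\tilde S_b^2+5\tau^2)u_bu_b^\top$ and $\hat\Omega=B^{-1}\sum_j\hat\nu_j^2u_{b(j)}u_{b(j)}^\top$. Then $5\tau^2I\le\Omega\le CI$.

\begin{lemma}\label{le:variance}
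We have $\hat\Omega-\Omega=\Theta_0+\Theta_1+\xi I$, where
\begin{itemize}
\item[(i)] $\Theta_0$ is deterministic with $\|\Theta_0\|\le Cr_n/L^2$;
\item[(ii)] $\Theta_1=\sum_b\zeta_bu_bu_b^\top$ for centered functions $\zeta_b$ of $\mathcal Y_b$ with $\E\zeta_b^2\le C\mm/L$, and $\P(\|\Theta_1\|>C\sqrt{r_n}/L)\le n^{-9}$;
\item[(iii)] $\xi$ is the centered pooled term, and $\E\xi^2\le C\mm/n$.
\end{itemize}
\end{lemma}

\subsection{Gaussian measures of polytopes}
Let $c_{il}=\ip{\bv_i}{\bv_l}$. For $y\in\R^d$ let $\|y\|_{il}$ be the length of the shortest $z\in\V$ with $\ip{\bv_i}z=y_i$ and $\ip{\bv_l}z=y_l$. For $y,\omega\in\R^d$ put
\[
\|y\|_*=\max_{i,l}\|y\|_{il},\qquad\Lambda(y)=1+\frac{\|y\|_*}{\sqrt L},\qquad|\omega|_\circ=\|\omega\|_\infty+\max_{i\ne l}\frac{|\omega_i-\omega_l|}{\sqrt{1-c_{il}^2}} .
\]
We identify $y\in\V$ with $(\ip{\bv_i}y)_{i\le d}$. Then $\|y\|_*$ is the largest length of the projections of $y$ onto at most $d^2$ subspaces of dimension at most two. By the Gaussian tail bound and Bernstein's inequality, for fixed $p$, any matrix $A$ and admissible $W$,
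\begin{equation}\label{moments}
\E\|AZ\|_*^p\le CL^{p/2}\|A\|^p,\qquad\E\Lambda(W)^p\le C .
\end{equation}
For $H$ defined on $\R^d$ or $\V$ let $\T H(y)=\E H(y+\tau Z)$. Define
\[
\Pi(y,\omega)=\P\big(|y_i+\tau\ip{\bv_i}Z|\le e^{\omega_i}\ \forall i\big),\qquad\bar\Pi(\cdot,\omega)=\T^4\Pi(\cdot,\omega).
\]
Thus $\bar\Pi$ is $\Pi$ with $\tau$ replaced by $\sqrt5\,\tau$. Both are even in $y$.

\begin{lemma}\label{le:geometry}
The function $\Pi$ is twice continuously differentiable. At every $(y,\omega)$, with $\mathcal N(\dot y,\dot\omega)=\|\dot y\|_*+\sqrt L\Lambda(y)|\dot\omega|_\circ$,
\begin{align*}
|\nabla\Pi[(\dot y,\dot\omega)]|&\le C\sqrt L\big(\|\dot y\|_\infty+\sqrt L\Lambda(y)\|\dot\omega\|_\infty\big),\\
|\nabla^2\Pi[(\dot y,\dot\omega),(\dot y',\dot\omega')]|&\le CL\,\mathcal N(\dot y,\dot\omega)\,\mathcal N(\dot y',\dot\omega').
\end{align*}
Changing each half-width $e^{\omega_i}$ by at most $\epsilon$ changes the probability by at most $C\sqrt L\,\epsilon$. The same statements hold for $\bar\Pi$.
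\end{lemma}

Let $\partial_b$ be the derivative in the direction $u_b$. For $H\in C^1(\V)$ let $[H]$ be the smallest number with $|\nabla H(y)[z]|\le[H]\Lambda(y)\|z\|_*$ for all $y,z\in\V$. By \eqref{moments}, $\T\Lambda\le C\Lambda$ and $[\T H]\le C[H]$.

\begin{lemma}\label{le:smooth}
(i) If functions $\varphi_b$ satisfy $\sum_b|\varphi_b|\le\Gamma\Lambda$ on $\V$, then for $p\in\{0,1,2\}$ and fixed $C_0$,
\[
\sum_b\sup_{|s|\le C_0/\lambda}|\partial_b^p\T\varphi_b(y+su_b)|\le C\Gamma\lambda^p\Lambda(y).
\]
(ii) We have $\sum_b|\partial_b^2\T H|\le C\sqrt L\,[H]\Lambda$.
\end{lemma}

\begin{lemma}\label{le:compare}
Let $W$ be admissible, and let $W_G$ be centered Gaussian with the same covariance.
\begin{itemize}
\item[(i)] If $H$ is odd, then $|\E\T^2H(W)|\le C[H]\sqrt{r_n/L}$.
\item[(ii)] For every $\omega$, $|\E\bar\Pi(W,\omega)-\E\bar\Pi(W_G,\omega)|\le Cr_n$.
\end{itemize}
\end{lemma}

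\section{Proofs of the theorems and corollaries}\label{sec:proofs}
Put $\epsilon_n=C_0L^{3/2}/N$ with a large constant $C_0$. Then $\sqrt L\,\epsilon_n\le Cr_n$.

\begin{proof}[Proof of Theorem~\ref{Th1}]
We have $\mathbb D_n(x_i)=\ip{\bv_i}{\sum_bS_bu_b}+\sum_j\eta_j\mathsf d_{ij}$. By Lemma~\ref{le:weights}(ii), the last sum has variance $O(L^2/N^2)$ and summands of size $O(L^{-1/2}/N)$. Bernstein's inequality and Lemmas \ref{le:weights}(i) and \ref{le:component} show that, with probability $1-O(n^{-2})$,
\begin{equation}\label{reduction}
\big|\pm\mathbb D_n(x)-\ip{\bv_i}{W+\sqrt5\,\tau Z}\big|\le\epsilon_n\qquad(x\in\X_i,\ i\le d).
\end{equation}
Here the sign is the one for which $\pm v(x)$ is close to $v(x_i)$. In the same way \eqref{reduction} holds for $\mathbb G_n$, with $W_G$ in place of $W$. Let $e^{\omega_i}=\inf_{\X_i}R+\epsilon_n$. We condition on $W$, respectively $W_G$, and use the statement on half-widths in Lemma~\ref{le:geometry}. The two probabilities in the theorem are then within $Cr_n$ of $\E\bar\Pi(W,\omega)$ and $\E\bar\Pi(W_G,\omega)$. Lemma~\ref{le:compare}(ii) completes the proof.
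\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th2}]
Let $d=\lfloor n^{\delta/4}\rfloor$ and $\X_n=\{x_i=i/d:1\le i\le d\}$. The functions $h^2K=h^2k-k''$ converge to $-k''$ in the Schwartz space, and $1/(dh)\ge n^{3\delta/4}$. So the weights $v_j(x_i)$ with $|w_j-x_i|\ge1/(2d)$ are negligible, and so is the effect of clipping. After deleting these weights and standardizing, we obtain independent weighted sums $X_1,\dots,X_d$ of the $\epsilon_j$ such that
\[
\P\big(\max\nolimits_{\X_n}|\mathbb D_n|\le q\big)\le\prod_i\P(|X_i|\le t)+O(n^{-2}),\qquad\P(|Z_0|\le t)^d=1-\alpha+O(n^{-2}),
\]
where $t=q/\sigma+n^{-3}$. With the standard normal density $\phi$, it follows that $t^2\asymp L$ and $d\phi(t)\asymp t$.

The cumulants of $X_i$ satisfy $\kappa_4=O(1/N)$ and $\kappa_3^2\asymp1/N$, uniformly in $i$. For the latter, note that $\int(-k'')^3>0$, since $-k''$ has the nonnegative Fourier transform $u^2\Phi_k(u)$. The characteristic function of $X_i$ is bounded by $e^{-u^2/(2\sigma^2)}$. We expand its logarithm for $|u|\le N^{1/10}$ and use this bound elsewhere. Fourier inversion gives, with the Hermite polynomials $\mathrm{He}_p$,
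\[
\P(|X_i|>t)=\P(|Z_0|>t)+2\phi(t)\Big(\frac{\kappa_4}{24}\mathrm{He}_3(t)+\frac{\kappa_3^2}{72}\mathrm{He}_5(t)\Big)+O(N^{-3/2}).
\]
Summed over $i$, the correction terms are of exact order $t^6/N\asymp\rho_n$, and they are positive. The remainders add up to $O(N^{-5/4})$. Taking the product proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th3}]
We prove the bound $C(r_n+L\|\bb\|_*^2)$ and may assume $L\|\bb\|_*^2\le1$. The same argument with $\bb=0$ gives part~1. With $\bb=0$ and $\epsilon_n$ enlarged by the supremum of the actual bias, it gives the other bound in part~2. By Lemma~\ref{le:weights}(iv), the vector $\mathbf b=(\bb(x_i))_i$ satisfies $\|\mathbf b\|_*\le2\|\bb\|_*$. Write $\Theta=\hat\Omega-\Omega$.

\emph{Step 1: Discretization.} Let $\mathcal A$ be the event on which
\[
\|\Theta_1\|\le C\sqrt{r_n}/L,\qquad L^2\xi^2\le c_1,\qquad\max_i\sum_j\varrho_1(U_{\lfloor j/4\rfloor})\mathsf d_{ij}^2\le CL^2/N^2,
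\]
where $c_1$ is a small constant. The third condition fails with probability at most $n^{-9}$, by Bernstein's inequality. Hence $\P(\mathcal A^c)\le Cr_n$ by Lemma~\ref{le:variance}. On $\mathcal A$ we have $L^2\|\Theta\|^2\le C(r_n+L^2\xi^2)$, and in particular $\|\Theta\|\le\tau^2$. For $\|\Omega'-\Omega\|\le\tau^2$ define $\omega_i(\Omega')=\frac12\ln\ip{\bv_i}{\Omega'\bv_i}$ and
\[
F(\Omega',t)=\P\big(|\ip{\bv_i}{\Omega'^{1/2}Z}|\le e^{\omega_i(\Omega')+t}\ \forall i\big)=\E\,\Pi\big((\Omega'-\tau^2I)^{1/2}Z,\ \omega(\Omega')+t\mathbf 1\big).
\]
On $\mathcal A$ we have $\sum_j\hat\nu_j^2\mathsf d_{ij}^2\le CL^2/N^2$, so $|\hat s(x)-e^{\omega_i(\hat\Omega)}|\le CL/N$ on $\X_i$. Also, the bootstrap supremum is within $\epsilon_n$ of a variable whose logarithm has distribution function $F(\hat\Omega,\cdot)$, except with conditional probability $n^{-2}$. Define $\hat t_\pm$ by $F(\hat\Omega,\hat t_\pm)=1-\alpha\pm n^{-2}$. Then
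\[
e^{\hat t_-}-\epsilon_n\le\hat q\le e^{\hat t_+}+\epsilon_n\le C\sqrt L .
\]
Combining this with \eqref{reduction} and integrating over $Z$, we find that the coverage probability lies between the two numbers
\begin{equation}\label{sandwich}
\E\big[1_{\mathcal A}\,\bar\Pi\big(W+\mathbf b,\ \omega(\hat\Omega)+\hat t_\pm\mathbf 1\big)\big]\pm Cr_n .
\end{equation}

\emph{Step 2: Linearization of the quantile.} The matrix $\bv_i\bv_i^\top-\bv_l\bv_l^\top$ has trace norm $2(1-c_{il}^2)^{1/2}$. Therefore, for symmetric $A$,
\begin{equation}\label{omega}
|\nabla\omega(\Omega')[A]|_\circ\le C\|A\|,\qquad\|\nabla^2\omega(\Omega')[A,A]\|_\infty\le C\|A\|^2 .
\end{equation}
By Anderson's inequality \cite{An}, the centered Gaussian measure of a symmetric convex set decreases when the covariance increases. Thus $F(\Omega+A,t)$ lies between the values $F(\Omega,t\pm C\|A\|)$, which gives $|\nabla_\Omega F(\Omega,t)[A]|\le C\|A\|\partial_tF(\Omega,t)$. So there is a linear functional $\mathcal L_t$ with $|\mathcal L_tA|\le C\|A\|$ such that $s\mapsto F(\Omega+sA,t+s\mathcal L_tA)$ has derivative zero at $s=0$. The first two derivatives of $s\mapsto(\Omega+sA-\tau^2I)^{1/2}$ are $O(\|A\|)$ and $O(\|A\|^2)$. Hence Lemma~\ref{le:geometry}, \eqref{moments} and \eqref{omega} give
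\begin{equation}\label{Fexp}
|F(\Omega+A,t+\mathcal L_tA)-F(\Omega,t)|\le CL^2\|A\|^2\qquad(\|A\|\le\tau^2).
\end{equation}
Choose deterministic $t_\pm$ with $F(\Omega,t_\pm)=1-\alpha\pm C_1r_n$, where $C_1$ is large. On $\mathcal A$, \eqref{Fexp} yields
\[
F(\hat\Omega,t_++\mathcal L_{t_+}\Theta)\ge1-\alpha+n^{-2}-CL^2\xi^2,
\]
and the analogous upper bound for $t_-$.

The S-inequality \cite{LO} states that if a closed symmetric convex set $\mathcal S$ has $\P(Z\in\mathcal S)=\P(|Z_0|\le z)$, then $\P(Z\in s\mathcal S)\ge\P(|Z_0|\le sz)$ for $s\ge1$. It implies that $\partial_tF(\hat\Omega,t)\ge c$ as long as $F(\hat\Omega,t)$ stays in a fixed compact subset of $(0,1)$. For small $c_1$ we conclude that, on $\mathcal A$,
\begin{equation}\label{that}
\hat t_+\le t_++\mathcal L_{t_+}\Theta+CL^2\xi^2,\qquad\hat t_-\ge t_-+\mathcal L_{t_-}\Theta-CL^2\xi^2 .
\end{equation}

\emph{Step 3: Expansion.} By monotonicity we may replace $\hat t_\pm$ in \eqref{sandwich} by the bounds in \eqref{that}. Fix $t=t_\pm$, and put $\omega^0=\omega(\Omega)+t\mathbf 1$ and $e[A]=\nabla\omega(\Omega)[A]+(\mathcal L_tA)\mathbf 1$. Then $|e[A]|_\circ\le C\|A\|$. By Lemma~\ref{le:geometry} and \eqref{omega}, the integrand equals, on $\mathcal A$,
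\begin{equation}\label{three}
\bar\Pi(W,\omega^0)+\nabla_y\bar\Pi(W,\omega^0)[\mathbf b]+\nabla_\omega\bar\Pi(W,\omega^0)[e[\Theta]]
\end{equation}
up to an error of at most $C\Lambda(W)^2(L\|\mathbf b\|_*^2+r_n+L^3\xi^2)$. Since $\xi$ is independent of $W$, this error has expectation $O(r_n+L\|\bb\|_*^2)$.

The expression \eqref{three} is bounded by $C\Lambda(W)(1+L\|\Theta\|)$. We always have $\|\Theta\|\le Cn$. On $\mathcal A^c$, outside an event of probability $2n^{-9}$, we have $1+L\|\Theta\|\le CL^2\xi^2$. So removing the indicator $1_{\mathcal A}$ costs $O(r_n)$.

By Lemma~\ref{le:compare}(ii), the first term in \eqref{three} has expectation $F(\Omega,t)+O(r_n)=1-\alpha+O(r_n)$. The second term is $\T^2H(W)$ for an odd function $H$ with $[H]\le CL\|\mathbf b\|_*$. By Lemma~\ref{le:compare}(i) its expectation is at most $C\sqrt{Lr_n}\|\mathbf b\|_*\le C(r_n+L\|\bb\|_*^2)$ in modulus. In the third term, $\Theta_0$ contributes $O(r_n)$ and $\xi I$ contributes zero.

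\emph{Step 4: The contribution of $\Theta_1$.} This equals $\sum_b\E[\zeta_b\T^4\varphi_b(W)]$, where the functions $\varphi_b=\nabla_\omega\Pi(\cdot,\omega^0)[e[u_bu_b^\top]]$ are even. For every choice of signs, $\|\sum_b\pm u_bu_b^\top\|\le1$. Hence Lemma~\ref{le:geometry} gives
\begin{equation}\label{phib}
\sum_b|\varphi_b|\le CL\Lambda,\qquad\sum_b|\nabla\varphi_b[z]|\le CL^{3/2}\Lambda\|z\|_* .
\end{equation}
Put $\mu_b=\E\zeta_b\tilde S_b$. By the Cauchy--Schwarz inequality, $|\mu_b|\le C\sqrt{\mm/L}$ and $\E|\zeta_b|\tilde S_b^2\le C\mm$. The vector $W^{(b)}=W-\tilde S_bu_b$ is independent of $(\zeta_b,\tilde S_b)$. We expand $\T^4\varphi_b$ to first order around $W^{(b)}$, and then replace $W^{(b)}$ by $W$ in the linear term. This gives
\[
\big|\E[\zeta_b\T^4\varphi_b(W)]-\mu_b\E\,\partial_b\T^4\varphi_b(W)\big|\le C\mm\,\E\sup_{|s|\le C/\lambda}|\partial_b^2\T^4\varphi_b(W+su_b)| .
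\]
By \eqref{phib} and Lemma~\ref{le:smooth}(i), the right-hand sides sum to at most $C\mm L\lambda^2=Cr_n$. What remains is $\E\T^2H(W)$ with the odd function $H=\sum_b\mu_b\partial_b\T^2\varphi_b$. We apply Lemma~\ref{le:smooth}(i) with $p=1$ to the second bound in \eqref{phib} and obtain
\[
[H]\le C\sqrt{\mm/L}\,\lambda L^{3/2}=C\sqrt{Lr_n}.
\]
Lemma~\ref{le:compare}(i) now gives $|\E\T^2H(W)|\le Cr_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor1}]
Assumption~\ref{A1} follows from $m>3/2$. Put $\kappa=\|K\|_2$. By \eqref{S}, $\beta>1/2$ and Plancherel's theorem, $\kappa\asymp h^{-\beta}$ and $\|\langle u\rangle F(u)\|_2\le C\kappa$ for $F\in\{K,K'\}$. Writing $F_j=F((w_j-x)/h)$, we obtain from \eqref{sampling}
\begin{equation}\label{tails}
\sum_jF_j^2\le CN\kappa^2,\qquad\sum_j|F_j|\le CN\kappa,\qquad\sum_{|j|>n/4}F_j^2\le C(a_nh)^2N\kappa^2 .
\end{equation}
In particular $\varsigma\asymp\kappa/\sqrt N$, so Assumption~\ref{A3}(ii) holds.

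We have $|\Phi_K|\ge c\kappa$ on $[D/2,D]$. Plancherel's theorem therefore gives, for real $\mu,\mu',z$,
\[
\|\mu K+\mu'K(\cdot-z)\|_2\ge c\kappa\big(|\mu+\mu'|+|\mu-\mu'|\min(1,|z|)\big).
\]
By \eqref{sampling} and \eqref{tails}, the same lower bound, multiplied by $N^{-1/2}$, holds for the tapered vectors $\mu\varsigma(x)v(x)+\mu'\varsigma(x')v(x')$ with $z=(x'-x)/h$. Hence $\mathfrak B=\E\hat g_n-g$ satisfies
\[
\|\bb\|_*\le C\sqrt N\kappa^{-1}\big(\|\mathfrak B\|+h\|\mathfrak B'\|\big).
\]

Let $\gamma_2$ be the part of $\gamma$ with frequencies above $na_n$, and let $\Phi_{g_h}=\Phi_k(h\,\cdot)\Phi_g$. Poisson summation gives $N^{-1}\sum_{j\in\Z}(\gamma-\gamma_2)(w_j)K_j=g_h$. Therefore
\[
\mathfrak B=g_h-g+\frac1N\sum_{j\in\Z}\Big(\gamma_2(w_j)-(1-\chi_j)\gamma(w_j)+\chi_j\big(\E\psi(Y_j)-\gamma(w_j)\big)\Big)K_j .
\]
By the Cauchy--Schwarz inequality, $\|g_h-g\|+h\|g_h'-g'\|\le Ch^{m-1/2}$. Next, $f(w_j)^2\le2na_n\int f^2+2(na_n)^{-1}\int f'^2$, with integrals over $[w_j,w_{j+1}]$. This gives
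\[
\sum_j\gamma_2(w_j)^2\le C(na_n)^{1-2m},\qquad\sum_{|j|>n/4}\gamma(w_j)^2\le C(na_n^{2s+1}+N^{-1}).
\]
Finally, $|\E\psi(Y_j)-\gamma(w_j)|\le C\theta^{1-M}$. With \eqref{tails} we arrive at
\[
\|\bb\|_*^2\le C\big(na_nh^{2m+2\beta}+na_n^{2s+3}h^2+N^{-1}+N\theta^{2-2M}\big).
\]
Since $LN\theta^{2-2M}=L^4\rho_n^{M-2}\le C\rho_n^{\min(1,M/2-1)}$, the claim follows from Theorem~\ref{Th3}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor2}]
With probability $1-O(n\theta^{-M})$ no observation is clipped. In that case the Cauchy--Schwarz inequality gives $\|\mathbb D_n^0-\mathbb D_n\|\le C(\sqrt n\,\theta^{1-M}+n^{-2})$. Further, $\nu_j\ge c$ and $|\mathrm{Var}(Y_j)-\nu_j^2|\le C\theta^{2-M}$. Using the same $Z_j$ in both processes, we get $\|\mathbb G_n^0-\mathbb G_n\|\le C(\sqrt L\,\theta^{2-M}+n^{-2})$ with probability $1-O(n^{-2})$. We add these errors to $\epsilon_n$ in the proof of Theorem~\ref{Th1}. Since $L\theta^2\le n$, they cost $O(n\theta^{-M}+\rho_n)$. Also $r_n\le C(\rho_n+n\theta^{-M})$.
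\end{proof}

\section{Proofs of the auxiliary lemmas}\label{sec:auxproofs}

\begin{proof}[Proof of Lemma~\ref{le:weights}]
By \eqref{sampling} and Assumption~\ref{A3}, the map $x\mapsto v(x)$ is Lipschitz with constant $n^C$. Let $\{x_i\}$ be a maximal subset of $\X$ with $\min_\pm|v(x_i)\pm v(x_l)|>n^{-5}$ for $i\ne l$. Then $d\le n^C$ and (i) holds.

Fix $i$ and put $V(s)=\chi(s)K(s/N-x_i/h)/(N\varsigma(x_i))$. This is a mixture, of total mass at most $n^C$, of functions $\chi(s)e^{\mathrm its}$ with $|t|\le1/N$. Since $|\Phi_\chi(t)|\le n\exp(-n^2t^2/(2L^2))$, we obtain
\[
|\Phi_V(t)|\le n^C\exp\big(-n^2t^2/(8L^2)\big)\qquad(|t|\ge2/N).
\]
As $n/N\ge L^2$, the exponential is at most $e^{-L^2/2}$. We periodize $V$ with period $JB$ and delete the frequencies above $2/N$. This gives a real trigonometric polynomial $T_i$ for which $\max_j|T_i(j)-v_j(x_i)|$ is negligible.

The sequence $(\sqrt B\,T_i(bB))_b$ lies in $\V$. By Parseval's identity,
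\[
B\sum_bT_i(bB)T_l(bB)=\int_0^{JB}T_iT_l=\sum_jT_i(j)T_l(j).
\]
We obtain $\bv_i$ by normalizing this sequence and perturbing it negligibly into general position, which is possible since $\dim\V\ge3$. Then (iii) holds, and $c_{il}-\ip{v(x_i)}{v(x_l)}$ is negligible. For $i\ne l$ the Gram matrix of $v(x_i),v(x_l)$ has eigenvalues at least $n^{-10}/2$, so (iv) follows. Finally, $\mathsf d_{ij}=T_i(j)-T_i(b(j)B)$ up to a negligible error. Thus (ii) follows from $\int_0^{JB}T_i'^2\le CN^{-2}$ and $\sup|T_i'|\le CN^{-3/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:component}]
\emph{Moment matching.} Choose $c_0$ such that $\P(|\epsilon_1|\le c_0)\ge1/2$ and the law of $\epsilon_1$ given $|\epsilon_1|\le c_0$ is not degenerate. Fix an integer $p\ge\max(3,12/\delta)$. Let $A$ be the sum of $p$ independent draws from this conditional law. Its law $\mu$ has compact support with at least $p+1$ points, so $1,x,\dots,x^p$ are linearly independent in $L^2(\mu)$. Hence there is a real polynomial $P$ of degree at most $p$ with
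\[
\int x^q(1+P)\,d\mu=\E(A+\mathrm i\tau_0Z_0)^q\qquad(0\le q\le p),
\]
and $P\to0$ as $\tau_0\to0$. Fix $\tau_0>0$ so small that $(1+P)\mu$ is a probability measure, and let $A'$ have this law. Then $A'+\tau_0Z_0$ and $A$ have the same first $p$ moments.

\emph{Construction.} Let $B'=\lceil20L\rceil$, $B=8pB'$ and $5\tau^2=\tau_0^2/(8p)$. Call $j$ \emph{free} if $j\equiv2,3\pmod4$ and $|\epsilon_j|\le c_0$. For such $j$ we have $\psi(Y_j)=Y_j$. Call a block \emph{good} if it contains at least $B/8$ free indices. By Hoeffding's inequality this fails with probability at most $e^{-B/16}\le n^{-10}$.

In a good block we divide the first $B/8$ free indices into $B'$ groups of size $p$. We condition on the $\Delta_j$, on the set of free indices, and on all $\epsilon_j$ outside the groups. This fixes the $\mathcal Y_b$, and the group sums of the $\epsilon_j$ become independent copies of $A$. Let $\tilde S_b$ arise from $S_b$ by replacing each group sum with an independent copy of $A'$. Replacing them with copies of $A'+\tau_0Z_0$ instead gives $\tilde S_b+\sqrt5\,\tau Z_b$. In a block that is not good we put $\tilde S_b=S_b$. Let $Z=\sum_bZ_bu_b$.

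We have $|\eta_j|\le2\theta$, $\E\eta_j^2\le C$ and $\E\eta_j^4\le C\mm$, and hence $|\E\eta_j^3|\le C\sqrt\mm$. So $\sum_bS_bu_b$ is admissible. Moment matching gives $\E\tilde S_b=0$, $\E\tilde S_b^2+5\tau^2=\E S_b^2+O(n^{-9})$ and $\E\tilde S_b^3=\E S_b^3+O(n^{-9})$. Moreover $|\tilde S_b-S_b|\le C\sqrt B$ and $\E(\tilde S_b-S_b)^4\le C$. Thus $W$ is admissible.

\emph{Extrapolation.} Let $\ell=\lceil\sqrt N\rceil$ and $k_0=\lceil15/\delta\rceil$. Let $\mathsf S$ be the shift on $\V$ with $\mathsf Su_b=u_{b-1}$. Then $\|I-\mathsf S^k\|\le2\ell B/N\le N^{-1/3}$ for $k\le\ell$. Expanding the powers gives
\[
e_b:=\frac1\ell\sum_{k=1}^\ell(I-\mathsf S^k)^{k_0}u_b=u_b-\sum_{q=1}^{k_0\ell}\pi_qu_{b-q},\qquad\sum_q\pi_q^2\le\frac{4^{k_0}}\ell,\qquad|e_b|\le n^{-5}.
\]
Let $Z'$ be an independent copy of $Z$ and put $G_b=\sqrt5\,\tau\sum_{q=1}^{k_0\ell}Z_{b-q}u_{b-q}+n^{-4}Z'$. By the Cauchy--Schwarz inequality,
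\[
\ip y{u_b}^2\le\Big(\frac{\sum_q\pi_q^2}{5\tau^2}+n^8|e_b|^2\Big)\mathrm{Var}\ip y{G_b}\le CN^{-1/2}\,\mathrm{Var}\ip y{G_b}\qquad(y\in\V).
\]
So $G_b$ is distributed as the sum of $\sigma_*Z_0u_b$ and an independent Gaussian vector, where $\sigma_*=cN^{1/4}$.

\emph{Replacement.} We keep the conditioning and assume that all blocks are good. Start from $\sum_bS_bu_b+n^{-4}Z'$. In the leftmost $k_0\ell$ blocks, replace $S_b$ by $\tilde S_b+\sqrt5\,\tau Z_b$. By Lemma~\ref{le:weights}(iii), this changes the inner products with the $\bv_i$ negligibly, outside an event of negligible probability.

Now replace the remaining group sums by copies of $A'+\tau_0Z_0$, one at a time and from left to right. When a group in block $b$ is treated, the current vector contains $G_b$ as an independent summand. The step therefore changes its law, in total variation, by at most the distance between the laws of
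\[
B^{-1/2}A+\sigma_*Z_1\qquad\text{and}\qquad B^{-1/2}(A'+\tau_0Z_0)+\sigma_*Z_1 .
\]
Since $p$ moments agree, Taylor's formula for the normal density in $L^1$ bounds this distance by $C\sigma_*^{-p-1}\le Cn^{-3}$. There are at most $5n$ steps, and the final vector is $W+\sqrt5\,\tau Z+n^{-4}Z'$. We take a maximal coupling, conditionally on the $\mathcal Y_b$. Discarding the terms $n^{-4}Z'$ then proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:variance}]
Let $\Theta_0=\E\hat\Omega-\Omega$. Let $\zeta_b$ be the centered average of $\frac12\varrho_1(U_{\lfloor j/4\rfloor})$ over block $b$. The bounds on $\E\zeta_b^2$ and $\E\xi^2$ follow from $\E U_k^4\le C\mm$.

The matrix Bernstein inequality \cite{Tr} concerns independent centered symmetric $q\times q$ matrices $X_k$ with $\|X_k\|\le R$ and $\|\sum\E X_k^2\|\le v$. It states that $\P(\|\sum X_k\|>t)\le2q\exp(-t^2/(2v+2Rt/3))$. We write $\Theta_1$ as a sum over the differences $U_k$. Then $R\le C\theta_0^2/N=C/\sqrt{NL}$ and $v\le C\mm/N$, which gives (ii).

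For (i) it suffices to show that $|\E\hat\nu_j^2-\nu_j^2|\le CL\mm/N$. The first two moments of $\psi(g(w+\Delta_1)+\epsilon_1)$ are Lipschitz in $w$. So $\frac12\E U_k^2=\nu_j^2+O(1/N)$ for $k=\lfloor j/4\rfloor$. It remains to show that $\E\varrho_2(U_k)$ varies by $O(L\mm/N)$ in $k$.

Put $U^0=\psi(\epsilon_{4k})-\psi(\epsilon_{4k+1})$ and $U^1=g(w_{4k}+\Delta_{4k})-g(w_{4k+1}+\Delta_{4k+1})$. The difference $U_k-U^0-U^1$ is bounded, and it vanishes unless one of the two errors exceeds $\theta/2$ in modulus. Since $|\varrho_2'(y)|\le4|y|$,
\[
|\E\varrho_2(U_k)-\E\varrho_2(U^0+U^1)|\le C\theta\,\P(|\epsilon_1|>\theta/2)\le C\mm\theta^{-3}.
\]
The variable $U^0$ is symmetric and independent of the bounded variable $U^1$. The function $\varrho_2$ is even, vanishes on $[-\theta_0,\theta_0]$ and has a $4$-Lipschitz derivative. So the linear term in Taylor's formula has mean zero, and
\[
|\E\varrho_2(U^0+U^1)-\E\varrho_2(U^0)|\le C\,\P(|U^0|>\theta_0/2)\le C\mm\theta_0^{-4}.
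\]
Both bounds are $O(L\mm/N)$, and the law of $U^0$ does not depend on $k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:geometry}]
Extend the indices to $\pm1,\dots,\pm d$ by $\bv_{-i}=-\bv_i$, $y_{-i}=-y_i$ and $\omega_{-i}=\omega_i$. Put $R_i=e^{\omega_i}$ and $r_i=(R_i-y_i)/\tau$. Then $\Pi=\Psi(r)$ is the Gaussian measure of the polytope $\mathcal P=\{z:\ip{\bv_i}z\le r_i\ \forall i\}$, and $r_i+r_{-i}>0$.

For $l\ne\pm i$, conditioning on one or two coordinates gives
\[
f_i:=\partial_i\Psi=\frac{e^{-r_i^2/2}}{\sqrt{2\pi}}\,p_i,\qquad f_{il}:=\partial_i\partial_l\Psi=\frac{e^{-\|r\|_{il}^2/2}}{2\pi\sqrt{1-c_{il}^2}}\,p_{il}.
\]
Here $p_i$ and $p_{il}$ are the conditional probabilities that all other constraints hold strictly, given equality in $i$, respectively in $i$ and $l$. They are continuous in $r$ because the $\bv_i$ are in general position. Given equality in $i$, the other constraints have offsets $r_l-c_{il}r_i$. Thus $\partial_i\partial_{-i}\Psi=0$ and $\partial_i^2\Psi=-r_if_i-\sum_{l\ne\pm i}c_{il}f_{il}$. Summing over unordered pairs with $l\ne\pm i$, we get
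\[
\nabla^2\Psi[z,z']=-\sum_ir_if_iz_iz_i'+\sum_{\{i,l\}}f_{il}\big(z_iz_l'+z_lz_i'-c_{il}(z_iz_i'+z_lz_l')\big).
\]
We have $|2z_iz_l-c_{il}(z_i^2+z_l^2)|\le z_i^2+z_l^2-2c_{il}z_iz_l=(1-c_{il}^2)\|z\|_{il}^2$. Hence the last bracket is at most $(1-c_{il}^2)\|z\|_{il}\|z'\|_{il}$ in modulus.

We claim that
\begin{equation}\label{cones}
\sum_if_i\Big(1+\frac{|r_i|}{\sqrt L}\Big)^3\le C\sqrt L,\qquad\sum_{\{i,l\}}(1-c_{il}^2)f_{il}\Big(1+\frac{\|r\|_{il}}{\sqrt L}\Big)^2\le CL .
\end{equation}
Since $d\le n^C$, the pairs with $\|r\|_{il}>C_0\sqrt L$ contribute $O(1)$ if $C_0$ is large. For any other pair consider the set of points $z+s\bv_i+s'\bv_l$, where $0<s,s'\le L^{-1/2}$ and $z\in\mathcal P$ satisfies exactly the constraints $i$ and $l$ with equality. The point of $\mathcal P$ nearest to $z+s\bv_i+s'\bv_l$ is $z$, so these sets are disjoint. The parallelogram traced by $s\bv_i+s'\bv_l$ has area $(1-c_{il}^2)^{1/2}/L$, and the Gaussian density changes on it by a bounded factor. So the set has Gaussian measure at least $c(1-c_{il}^2)f_{il}/L$. This proves the second bound. The first follows in the same way from the points $z+s\bv_i$.

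The first bound in \eqref{cones} gives the statement on half-widths. In the direction $(\dot y,\dot\omega)$ we have $\dot r_i=(\dot\omega_iR_i-\dot y_i)/\tau$, and $R=\tau r+y$. Further,
\[
\|\dot\omega R\|_{il}\le|\dot\omega_i|\,\|R\|_{il}+\frac{|\dot\omega_l-\dot\omega_i|R_l}{\sqrt{1-c_{il}^2}}\le|\dot\omega|_\circ\|R\|_{il}.
\]
Consequently
\begin{align*}
|\dot r_i|&\le C\big(\|\dot y\|_\infty+\sqrt L\Lambda(y)\|\dot\omega\|_\infty\big)\big(1+|r_i|/\sqrt L\big),\\
\|\dot r\|_{il}&\le C\mathcal N(\dot y,\dot\omega)\big(1+\|r\|_{il}/\sqrt L\big).
\end{align*}
The first derivative of $\Pi$ is $\sum_if_i\dot r_i$. The second is $\nabla^2\Psi[\dot r,\dot r']+\sum_if_i\dot\omega_i\dot\omega_i'R_i/\tau$. Both estimates now follow from \eqref{cones}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:smooth}]
(i) By a Gaussian change of measure,
\[
\T\varphi_b(y+su_b)=\E\Big[\varphi_b(y+\tau Z)\exp\Big(\frac{s\ip{u_b}Z}\tau-\frac{s^2|u_b|^2}{2\tau^2}\Big)\Big].
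\]
Let $\Xi=\max_b|\ip{u_b}Z|/\lambda$. For $|s|\le C_0/\lambda$, the $p$-th derivative in $s$ of the exponential is at most $C\lambda^pe^{C\Xi}$ in modulus. Since $\P(\Xi>x)\le2Je^{-cLx^2}$, we have $\E e^{2C\Xi}\le C'$. Summing over $b$ and using \eqref{moments} gives the claim.

(ii) For a choice of signs let $A=\sum_b\pm u_bu_b^\top$, so that $\|A\|\le1$. Gaussian integration by parts gives
\[
\sum_b\pm\partial_b^2\T H(y)=\tau^{-1}\E\,\nabla H(y+\tau Z)[AZ].
\]
Now apply \eqref{moments}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:compare}]
Let $S_b'$ be independent standard normal variables, conditioned on $[-L,L]$ and rescaled to have variance $\E\tilde S_b^2$. Then $W'=\sum_bS_b'u_b$ is admissible and symmetric, and $\E\bar\Pi(W',\omega)-\E\bar\Pi(W_G,\omega)$ is negligible. Let $W_t$ have the coefficient $\tilde S_b$ with probability $t$ and $S_b'$ otherwise, independently in $b$. It is admissible as well. Let $W_t^{(b)}$ be $W_t$ without its $b$-th summand, and put $\mu_b=\E\tilde S_b^3$.

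Let $[H]<\infty$ and $\bar H=\T^2H$. Lemma~\ref{le:smooth}, applied with $\varphi_b=\partial_b^2\T H$, gives
\begin{equation}\label{third}
\Big|\sum_b\mu_b\partial_b^3\bar H\Big|\le C[H]\sqrt{\frac{r_n}L}\,\Lambda,\qquad\mm\sum_b\sup_{|s|\le C/\lambda}|\partial_b^4\bar H(y+su_b)|\le C[H]\frac{r_n}{\sqrt L}\,\Lambda(y).
\end{equation}
We have
\[
\frac d{dt}\E\bar H(W_t)=\sum_b\E\big[\bar H(W_t^{(b)}+\tilde S_bu_b)-\bar H(W_t^{(b)}+S_b'u_b)\big].
\]
Expand each summand to third order around $W_t^{(b)}$. The terms of order at most two cancel. In the cubic term, replace $W_t^{(b)}$ by $W_t$. By independence, both errors are at most $C\mm\,\E\sup_{|s|\le C/\lambda}|\partial_b^4\bar H(W_t+su_b)|$. Hence, by \eqref{third} and \eqref{moments},
\begin{equation}\label{lindeberg}
\E\bar H(W)-\E\bar H(W')=\frac16\int_0^1\E\sum_b\mu_b\partial_b^3\bar H(W_t)\,dt+O\big([H]r_n/\sqrt L\big).
\end{equation}
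If $H$ is odd, then $\E\bar H(W')=0$, and (i) follows from \eqref{third} and $r_n\le1$.

For (ii) take $H=\T^2\Pi(\cdot,\omega)$. Then $[H]\le C\sqrt L$, so the remainder in \eqref{lindeberg} is $O(r_n)$. The integrand is $\E\T^2H_1(W_t)$ with $H_1=\sum_b\mu_b\partial_b^3\T^2\Pi$. This function is odd because $\Pi$ is even. For fixed $z\in\V$, Lemma~\ref{le:geometry} gives $[\nabla_y\Pi[z]]\le CL\|z\|_*$. Applying the first bound in \eqref{third} to $\nabla_y\Pi[z]$ yields $[H_1]\le C\sqrt{Lr_n}$. Part (i), applied to $W_t$, now bounds the integrand by $Cr_n$.
\end{proof}

\end{document}
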